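\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}
\newenvironment{enumi}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1 }}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
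\DeclareMathOperator{\supp}{supp}
\newcommand{\sylp}[1]{\textup{Syl}_p(#1)}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\homf}{\Hom_{\calf}}
\newcommand{\isof}{\Iso_{\calf}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\kk}{\underline{k}}

\title[Normalizers of components as stabilizers]
{Normalizers of components in fusion systems as point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oliver's theorem on normalizers of sets of
components of a saturated fusion system. The normalizers appear as point
stabilizers for a partially defined action on the set of components. Their
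properties are derived from little more than the saturation axioms and
Alperin's fusion theorem.
\end{abstract}

\maketitle

A finite group permutes its components, and the normalizer of a set of
components is a stabilizer for that action. A saturated fusion system also
has components \cite[Chapter 9]{A-gfit}, but a morphism defined on a small
subgroup need not determine a permutation of them. Normalizers therefore
have to be constructed, and then shown to be saturated.

This was done for one component by Aschbacher \cite[\S\,2.1]{A-comp}, for
all components at once by Broto, M\o ller, Oliver, and Ruiz \cite{BMOR},
and for arbitrary sets of components by Oliver \cite{O}. Henke \cite{H}
later defined normalizers of all subnormal subsystems. Her approach is
through regular localities, and so rests on the existence and uniqueness of
centric linking systems. Our purpose is to give a short and elementary
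proof of Oliver's theorem.

\begin{Th}[Oliver] \label{ThA}
Suppose that a saturated fusion system $\calf$ over a finite $p$-group $S$
has components $\calc_1,\dots,\calc_k$, over the subgroups $T_1,\dots,T_k$.
For $\varnothing\ne J\subseteq\{1,\dots,k\}$, write $\calc_J$ for the
central product of the $\calc_j$ with $j\in J$, and $T_J$ for the product
of the corresponding $T_j$. If $T_J$ is fully normalized in $\calf$, then
$\calf$ has saturated subsystems $\calw_J\nsg\caln_J$, over
$\bigcap_{j\in J}N_S(T_j)$ and $N_S(T_J)$ respectively, such that
\begin{enuma}
\item among the saturated subsystems of $\calf$ in which $\calc_J$ is
normal, $\caln_J$ is the largest; and
\item among those in which $\calc_j$ is normal for every $j\in J$,
$\calw_J$ is the largest.
\end{enuma}
\end{Th}

Oliver deduces this from two more general results
\cite[Theorems 2.5 and 3.11]{O}. We obtain these as well, as Corollary
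\ref{c:chi} (with one necessary hypothesis made explicit) and Theorem
\ref{t:NJ}.

The idea is to let a morphism act on just those components which its domain
meets noncentrally. This gives a functor from $\calf$ to sets, and both
$\caln_J$ and $\calw_J$ are stabilizers of points. A stabilizer inherits the
saturation axioms directly from $\calf$ at each subgroup where the point is
defined, and one induction handles the other subgroups. So saturation is
proved once, for the subsystems we actually want. In \cite{O} it is proved
for two families of generators, and the resulting subsystems are then
compared. We also do without several tools used there: Stancu's criterion,
quotient systems, the Krull--Remak--Schmidt theorem for fusion systems,
Aschbacher's result \cite[7.4]{A-gfit} on transitivity of normality, and
the saturation theorem of \cite{BCGLO}. The case of the last result that we
need is proved here from the definitions. We quote only the textbook facts
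in Proposition \ref{p:facts} and, to apply Theorem \ref{t:NJ} to
components, the fact that they form a normal central product.

Several ingredients come from \cite{O}: the definitions of $\caln_J$ and
$\calw_J$, the use of noncentral intersections to follow the components,
and the arguments for Lemmas \ref{l:stab}(b) and \ref{l:supp}(b). Point
stabilizers in fusion systems were studied by Gelvin \cite{Ge}, in a setting
where morphisms are paired with permutations of the whole set.

Section 1 contains the background and the criterion for saturation.
Stabilizers are treated in Section 2, and normalizers in Section 3.

\bigskip

\textbf{Notation: } Maps are composed from right to left, and morphisms
which differ only in their targets are identified. We write $c_u$ for the
map $g\mapsto ugu^{-1}$ on any subgroup. If $K$ is a group of automorphisms
or a fusion system, then ${}^\varphi K$ is its conjugate by an isomorphism
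$\varphi$. We set $\kk=\{1,\dots,k\}$.


\section{Background on saturation and normality}

Our terminology is that of \cite[Part I]{AKO}. We recall the definitions
that we have to verify.

\begin{Defi} \label{d:sat}
Let $\calf$ be a fusion system over a finite $p$-group $S$.
\begin{enuma}
\item Call $P\le S$ \emph{fully automized} if
$\Aut_S(P)\in\sylp{\autf(P)}$, and \emph{receptive} if every
$\rho\in\isof(Q,P)$ extends in $\calf$ to
$N_\rho=\{u\in N_S(Q)\mid\rho c_u\rho^{-1}\in\Aut_S(P)\}$. The system
$\calf$ is \emph{saturated} if every subgroup has an $\calf$-conjugate with
both properties.

\item Suppose $\calf$ is saturated. A saturated subsystem $\cale$ over $T$
is \emph{normal} in $\calf$ if $T$ is strongly closed and the following
hold.
\begin{itemize}
\item \emph{Invariance:} ${}^\alpha\cale=\cale$ for all
$\alpha\in\autf(T)$.
\item \emph{Frattini condition:} every $\varphi\in\homf(P,T)$ with $P\le T$
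factors as $\alpha\varphi_0$, where $\alpha\in\autf(T)$ and
$\varphi_0\in\Hom_\cale(P,T)$.
\item \emph{Extension condition:} every element of $\Aut_\cale(T)$ extends
to some $\beta\in\autf(TC_S(T))$ with $[\beta,C_S(T)]\le Z(T)$.
\end{itemize}
\end{enuma}
\end{Defi}

\begin{Prop} \label{p:facts}
Let $\calf$ be a saturated fusion system over $S$.
\begin{enuma}
\item Fully normalized subgroups, and in particular normal subgroups of
$S$, are fully automized and receptive \cite[Proposition I.2.5]{AKO}.

\item \textup{(Alperin's fusion theorem)} The automorphisms of the
$\calf$-centric $\calf$-radical subgroups generate $\calf$ under
restriction and composition \cite[Theorem A.10]{BLO}.

\item The center $Z(\calf)$ consists of the elements that are
$\calf$-conjugate only to themselves \cite[Lemma I.4.2]{AKO}.

\item Given a normal series of a finite $p$-group, the automorphisms which
preserve its terms and act trivially on its factors form a $p$-group
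\cite[5.3.3]{Go}.
\end{enuma}
\end{Prop}

For any fusion system $\calf$ over $S$ and any $P\le S$, set
\[ P^*_\calf=\{u\in N_S(P)\mid c_u\in O_p(\autf(P))\}\ge P. \]
If $\cald\le\calf$ is a subsystem over $D\ge P$, then the definitions give
\begin{equation} \label{e:star}
\begin{gathered}
P^*_\calf\cap D\le P^*_\cald,\quad\text{and}\\
P^*_\cald=P\ \text{ if $P$ is $\cald$-centric and $\cald$-radical.}
\end{gathered}
\end{equation}

The next proposition is a special case of \cite[Theorem 2.2]{BCGLO}. We
give a direct proof, by an induction of the kind used for Alperin's
theorem.

\begin{Prop} \label{p:crit}
Let $\calf$ be a fusion system over $S$, generated by morphisms between
members of a set $\calh$ of subgroups that is closed under
$\calf$-conjugacy. Assume that each member of $\calh$ has a fully
automized, receptive conjugate, and that $P^*_\calf>P$ for each
$P\notin\calh$. Then $\calf$ is saturated.
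\end{Prop}

\begin{proof}
Fix $P\notin\calh$. We must find a fully automized, receptive conjugate of
$P$, and by induction we may assume that all subgroups of larger order have
one. All extensions below are taken in $\calf$. Fix $K\in\sylp{\autf(P)}$,
and for $\iota\in\homf(P,S)$ set
\[ N(\iota)=\{u\in N_S(\iota P)\mid\iota^{-1}c_u\iota\in K\}
\ge(\iota P)^*_\calf>\iota P. \]
An extension of $\iota'\iota^{-1}$ to a subgroup of $N(\iota)$ always takes
values in $N(\iota')$. Choose $\mu$ with $|N(\mu)|$ maximal, and call
$\iota$ \emph{good} if $\mu\iota^{-1}$ extends to $N(\iota)$.

\step{Step 1:} \emph{Suppose $\iota_2\iota_1^{-1}$ extends to an
isomorphism $\varphi\colon R_1\to R_2$ with $R_i>\iota_iP$, and set
$M_i=N(\iota_i)\cap N_S(R_i)$. Then there is $\iota\in\homf(P,S)$ such that}
\begin{enuma}
\item \emph{$\iota\iota_i^{-1}$ extends to $M_i$ for $i=1,2$; and}
\item \emph{if $\alpha\in K$ and $\iota_1\alpha\iota_1^{-1}$ extends to an
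automorphism of $R_1$, then $\iota\alpha\iota^{-1}$ is induced by an
element of $N(\iota)$.}
\end{enuma}

Choose $\psi_2\in\isof(R_2,R)$ with $R$ fully automized and receptive. Put
$\psi_1=\psi_2\varphi$ and $\iota=\psi_1\iota_1=\psi_2\iota_2$, and let
\[ A=\{\beta\in\autf(R)\mid\beta(\iota P)=\iota P,\
\iota^{-1}\beta\iota\in K\}. \]
After composing $\psi_2$ with an element of $\autf(R)$, we can assume that
$\Aut_S(R)$ contains a Sylow $p$-subgroup $L$ of $A$. Let $A_0$ be the
kernel of the restriction map $A\to K$. Since $K$ is a $p$-group, $A=LA_0$.
So $L$ and $A$ have the same image in $K$, which gives (b). Also, for each
$i$, some $\gamma_i\in A_0$ conjugates the $p$-subgroup
${}^{\psi_i}\!\Aut_{M_i}(R_i)$ of $A$ into $L$. As $R$ is receptive,
$\gamma_i\psi_i$ extends to $M_iR_i$. Since $\gamma_i\psi_i\iota_i=\iota$,
this gives (a).

\step{Step 2:} \emph{If $\iota_1$ is good, and $\iota_2\iota_1^{-1}$
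extends to an isomorphism $R_1\to R_2$ with $\iota_1P<R_1\le N(\iota_1)$,
then $\iota_2$ is good.}

We use downward induction on $|R_1|$. Transporting $R_1$ by an extension of
$\mu\iota_1^{-1}$, we can assume $\iota_1=\mu$. If $R_2=N(\iota_2)$, then
the inverse isomorphism shows that $\iota_2$ is good. Otherwise
$R_i<N(\iota_i)$ for both $i$, by the choice of $\mu$, and so $M_i>R_i$.
Take $\iota$ from Step 1. The induction hypothesis, applied to $M_1$, shows
that $\iota$ is good. Applied to the image of $M_2$ in $N(\iota)$, it then
shows that $\iota_2$ is good.

\step{Step 3:} \emph{Every element of $\homf(P,S)$ is good.}

Each is obtained from $\mu$ by composing with restrictions of morphisms
between members of $\calh$, and no conjugate of $P$ lies in $\calh$. So it
is enough to show, in the situation of Step 1, that $\iota_2$ is good if
$\iota_1$ is. Replacing $R_i$ by $N_{R_i}(\iota_iP)$, we can assume
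$\iota_iP\nsg R_i$. Then $R_i$ has a nontrivial fixed point on the
$p$-group $(\iota_iP)^*_\calf/\iota_iP$. A representative $u$ of this coset
satisfies $[u,R_i]\le\iota_iP\le R_i$, so $u\in M_i$ and $M_i>\iota_iP$.
With $\iota$ as in Step 1, Step 2 shows first that $\iota$ is good, and
then that $\iota_2$ is good.

\step{Step 4:} For $\alpha\in K$, the map $\mu\alpha^{-1}$ is good and
$N(\mu\alpha^{-1})=N(\mu)$. So $\mu\alpha\mu^{-1}$ extends to an
automorphism of $N(\mu)$. By Step 1(b), with $\iota_i=\mu$ and
$R_i=N(\mu)$, some $N(\iota)$ induces all of ${}^\iota K$. Since $\iota$ is
good, $N(\mu)$ induces all of ${}^\mu K$. Thus $\Aut_S(\mu P)={}^\mu K$,
and $\mu P$ is fully automized. Finally, if $\rho\in\isof(Q,\mu P)$, then
$N_\rho=N(\rho^{-1}\mu)$, and $\rho$ extends to this subgroup because
$\rho^{-1}\mu$ is good. So $\mu P$ is receptive.
\end{proof}

Most of the conditions for normality can be checked on generators.

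\begin{Lem} \label{l:normal}
Let $\cale\le\calf$ be fusion systems over $T\le S$. Assume that every
morphism in $\calf$ is a composite of restrictions of morphisms
$\theta\in\homf(P,S)$ for which $\theta|_{P\cap T}=\alpha\theta_0$, with
$\theta_0$ in $\cale$, $\alpha\in\autf(T)$, and ${}^\alpha\cale=\cale$.
Then $T$ is strongly closed, and the invariance and Frattini conditions
hold.
\end{Lem}

\begin{proof}
Maps of the form $\alpha\theta_0$ are closed under restriction and
composition. So every $\calf$-morphism defined on a subgroup of $T$ has
this form. Those defined on $T$ itself normalize $\cale$, since both
factors do.
\end{proof}


\section{Actions of fusion systems on sets}

Let $X$ be a functor from a fusion system $\calf$ over $S$ to sets, which
takes inclusions to inclusions. Thus $X(P)\subseteq X(S)$ for all $P\le S$.
We write $\varphi x$ for $X(\varphi)(x)$. The group $S$ acts on $X(S)$
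through $\Inn(S)$, and stabilizers of points are indicated by subscripts.
Since $\varphi c_u=c_{\varphi(u)}\varphi$ for $u\in P$, we have
\begin{equation} \label{e:equiv}
\varphi(P\cap S_x)\le S_{\varphi x}\qquad
\text{for $\varphi\in\homf(P,S)$ and $x\in X(P)$.}
\end{equation}

\begin{Hyp} \label{h:X}
Let $\calf$ be saturated, let $X$ be as above, fix $T\nsg S$, and set
$\Gamma=\autf(T)$. Assume that
\begin{enumi}
\item $X(T)=X(S)$, and $T$ acts trivially on this set;
\item each $\varphi\in\homf(P,S)$ agrees on $X(P)$ with some element of
$\Gamma$; and
\item if $x\in X(S)\sminus X(P\cap T)$ and $P\le S_x$, then
$P^*_\calf\cap T\nleq P$.
\end{enumi}
\end{Hyp}

By (i), $S_x$ is the preimage of $\Gamma_x$ under the conjugation map
$S\to\Gamma$, and it contains $TC_S(T)$.

\begin{Not} \label{n:X}
For $x\in X(S)$, set $\calh_x=\{P\le S_x\mid x\in X(P)\}$. Let $\calf_x$ be
the fusion system over $S_x$ generated by all $\varphi\in\homf(P,S)$ such
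that $P\in\calh_x$ and $\varphi x=x$. Call $x$ a \emph{Sylow point} if
$\Aut_{S_x}(T)\in\sylp{\Gamma_x}$.
\end{Not}

\begin{Lem} \label{l:stab}
Assume Hypotheses \ref{h:X}, and fix $x\in X(S)$.
\begin{enuma}
\item The set $\calh_x$ is closed under $\calf_x$-conjugacy, and for
$P\in\calh_x$,
\[ \Hom_{\calf_x}(P,S_x)=\{\varphi\in\homf(P,S)\mid\varphi x=x\}. \]
\item If $x$ is a Sylow point and $y\in\Gamma x$, then $\psi y=x$ for some
$\psi\in\homf(S_y,S_x)$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} By \eqref{e:equiv}, the generators of $\calf_x$ have their
images in $\calh_x$. They include $\Inn(S_x)$, and are closed under
inverses, composites, and restriction to members of $\calh_x$.

\step{(b)} Choose $\beta\in\Gamma$ with $\beta y=x$. Then
${}^\beta\!\Aut_{S_y}(T)$ is a $p$-subgroup of $\Gamma_x$. After
multiplying $\beta$ by an element of $\Gamma_x$, we can assume that this
subgroup lies in $\Aut_{S_x}(T)$. As $T$ is receptive, $\beta$ extends to
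$S_y$, and the image lies in $S_x$ by \eqref{e:equiv}.
\end{proof}

\begin{Thm} \label{t:stab}
Assume Hypotheses \ref{h:X}, and let $x,z\in X(S)$.
\begin{enuma}
\item The subsystem $\calf_x$ is saturated if and only if $x$ is a Sylow
point.
\item Suppose that $z$ is a Sylow point, that $\Gamma_x\nsg\Gamma_z$, and
that each $X(P)$ contains both or neither of $x$ and $z$. Then $\calf_x$ is
saturated and normal in $\calf_z$.
\end{enuma}
\end{Thm}

\begin{proof}
\textbf{(a)} If $\calf_x$ is saturated, then $T\nsg S_x$ is fully automized
in it. Since $\Aut_{\calf_x}(T)=\Gamma_x$, this says that $x$ is a Sylow
point.

Conversely, let $x$ be a Sylow point. If $P\le S_x$ is not in $\calh_x$,
then $P^*_{\calf_x}>P$ by (iii) and \eqref{e:star}. So by Proposition
\ref{p:crit}, it is enough to consider $P\in\calh_x$. Fix
$K\in\sylp{\Aut_{\calf_x}(P)}$. As $\calf$ is saturated, there is
$\varphi\in\isof(P,P_1)$ with $P_1$ receptive in $\calf$ and
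${}^\varphi K\le\Aut_S(P_1)$. Set
\[ y=\varphi x\qquad\text{and}\qquad
N=\{u\in N_S(P_1)\mid c_u\in{}^\varphi K\}. \]
Then $P_1\le N\le S_y$, and $y\in\Gamma x$ by (ii). Take
$\psi\in\homf(S_y,S_x)$ with $\psi y=x$, and put $P_2=\psi(P_1)$. The
isomorphism $\psi\varphi\colon P\to P_2$ fixes $x$, so it lies in
$\calf_x$. The subgroup $\psi(N)\le S_x$ induces ${}^{\psi\varphi}K$ on
$P_2$. Hence $P_2$ is fully automized in $\calf_x$, with
$\Aut_{S_x}(P_2)={}^{\psi\varphi}K$.

Now let $\rho\in\Iso_{\calf_x}(Q,P_2)$, and form $N_\rho$ in $\calf_x$. The
map $\psi^{-1}\rho$ conjugates $\Aut_{N_\rho}(Q)$ into ${}^\varphi K$, so
it extends in $\calf$ to a morphism $N_\rho\to N$. Composing with $\psi$,
we get an extension of $\rho$ to $N_\rho$. It fixes $x$ because $\rho$
does, and so it lies in $\calf_x$. Thus $P_2$ is receptive in $\calf_x$.

\step{(b)} The group $\Aut_{S_x}(T)=\Aut_{S_z}(T)\cap\Gamma_x$ is Sylow in
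$\Gamma_x$, so both subsystems are saturated by (a). By (ii), the
generators of $\calf_x$ and of $\calf_z$ act as elements of $\Gamma_x$ and
of $\Gamma_z$, respectively. It follows that $\calf_x\le\calf_z$, and that
conjugation by $\Aut_{\calf_z}(S_x)$ permutes the generators of $\calf_x$.
The extension condition is trivial, since $C_S(S_x)\le C_S(T)\le S_x$.

It remains to apply Lemma \ref{l:normal}. By Alperin's theorem, we need
only consider $\theta\in\Aut_{\calf_z}(P)$ with $P$ centric and radical in
$\calf_z$. By (iii) and \eqref{e:star}, $X(P\cap T)$ contains $z$, and
hence $x$. So $P\cap S_x\in\calh_x$. Put $y=\theta x\in\Gamma_zx$. Then
$\Gamma_y=\Gamma_x$, so $S_y=S_x$, and $\theta(P\cap S_x)\le S_x$. Lemma
\ref{l:stab}(b) gives $\psi\in\autf(S_x)$ with $\psi y=x$. This $\psi$ acts
as an element of $\Gamma_x\Gamma_z=\Gamma_z$, and so lies in $\calf_z$.
Since $\psi\theta|_{P\cap S_x}$ fixes $x$, it lies in $\calf_x$. Thus
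$\theta|_{P\cap S_x}=\psi^{-1}\circ(\psi\theta|_{P\cap S_x})$ has the
required form.
\end{proof}

Actions on cosets give \cite[Theorem 2.5]{O}. This is not needed for
Theorem \ref{ThA}.

\begin{Cor} \label{c:chi}
Let $\calf$ be saturated over $S$, let $T$ be strongly closed, and let
$\calh\ni T$ be a set of subgroups closed under $\calf$-conjugacy and
overgroups. Assume $P^*_\calf\cap T\nleq P$ for each $P\le T$ not in
$\calh$. Let $\chi$ be a multiplicative map from the morphisms between
members of $\calh$ to a finite group $G$, which is trivial on inclusions
and on $\Inn(T)$, and maps $\autf(T)$ onto $G$. For $H\le G$, set
$S_H=\{u\in S\mid\chi(c_u|_T)\in H\}$. Let $\calf_H$ be generated over
$S_H$ by the morphisms in $\chi^{-1}(H)$ between members of $\calh$
contained in $S_H$. Then
\begin{enuma}
\item $\calf_H$ is saturated if and only if
$H\cap\chi(\Aut_S(T))\in\sylp{H}$; and
\item $\calf_H$ is saturated and normal in $\calf$ if and only if
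$H\nsg G$.
\end{enuma}
\end{Cor}

\begin{proof}
Let $X(P)=\coprod_{L\le G}G/L$ for $P\in\calh$, with morphisms acting
through $\chi$, and let $X(P)=\varnothing$ otherwise. Hypotheses
\ref{h:X}(i,ii) are clear. For (iii), suppose $Q=P\cap T\notin\calh$. Then
$P$ has a nontrivial fixed point $uQ$ on $(Q^*_\calf\cap T)/Q$, and
$u\in N_T(P)\sminus P$. The elements of $\autf(P)$ which are trivial on
$P/Q$ and restrict into $O_p(\autf(Q))$ form a normal $p$-subgroup
(Proposition \ref{p:facts}(d)). It contains $c_u$, so $u\in P^*_\calf$.

For $x=H\in G/H$ we have $\calf_x=\calf_H$. Since $\Aut_S(T)$ is Sylow in
$\Gamma$, it meets $\Ker(\chi|_\Gamma)$ in a Sylow subgroup. So (a) is a
restatement of Theorem \ref{t:stab}(a). For $z=G\in G/G$ we have
$\calf_z=\calf$, by (iii), \eqref{e:star}, and Alperin's theorem. Hence
$H\nsg G$ implies $\calf_H\nsg\calf$ by Theorem \ref{t:stab}(b).
Conversely, if $\calf_H\nsg\calf$, then the Frattini and invariance
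conditions show that $\Aut_{\calf_H}(T)=\Gamma_x$ is normal in $\Gamma$,
and so $H\nsg G$.
\end{proof}

\begin{Rmk}
The statement in \cite{O} asks only that $T\nsg S$. Strong closure is used
there in the proof of Lemma 2.3(d), and it cannot be dropped. For example,
take the $2$-fusion system of $A_6$, with $T$ a four-group, $\calh=\{T,S\}$,
and $G=1$. Then $\calf_G$ is the fusion system of $\Sigma_4$, which is not
normal in $\calf$.
\end{Rmk}


\section{Normalizers of components}

Let $\calf$ be saturated over $S$, and let $\cale_1,\dots,\cale_k$ be
saturated subsystems over $T_1,\dots,T_k$ which \emph{commute} in $\calf$.
This means that $[T_i,T_j]=1$ for $i\ne j$, and that any morphisms
$\varphi_i\in\Hom_{\cale_i}(P_i,T_i)$ ($i\in\kk$) have a common extension
to $P_1\cdots P_k$ in $\calf$. For $I\subseteq\kk$, set $I'=\kk\sminus I$
and $T_I=\prod_{i\in I}T_i$. The \emph{central product} $\cale_I$ is the
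subsystem over $T_I$ generated by the common extensions of families
$(\varphi_i)_{i\in I}$. We write $T=T_{\kk}$, $\cale=\cale_{\kk}$, and
$i'=\{i\}'$.

If $P\le T_i$ is $\cale_i$-centric, then each element of
$\Aut_{\cale_i}(P)$ extends to an automorphism of $PT_{i'}$ in $\cale$ that
is the identity on $T_{i'}$. Call this extension \emph{elementary of type
$i$}. By Alperin's theorem in each $\cale_i$, the system $\cale_I$ is
generated by the restrictions to $PT_{I\sminus\{i\}}$ of the elementary
automorphisms of types $i\in I$. The following properties of central
products are well known.

\begin{Lem} \label{l:prod}
Assume $\cale$ is saturated, and let $\varnothing\ne I\subseteq\kk$. Then
\begin{enuma}
\item $T_I\cap T_{I'}\le Z(\cale)$;
\item each element of $\Aut_{\cale_I}(T_I)$ extends to an element of
$\Aut_\cale(T)$ that is the identity on $T_{I'}$; and
\item $\cale_I\nsg\cale$, and $\cale_I$ is a full subcategory of $\cale$.
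\end{enuma}
\end{Lem}

\begin{proof}
An elementary automorphism of type $i$ is the identity on $T_{I'}$ if
$i\in I$, and on $T_I$ if $i\notin I$. This gives (a) and (b). If $i\in I$,
then its domain $PT_{i'}$ meets $T_I$ in $PT_{I\sminus\{i\}}$, because
$T_i\cap T_{i'}\le Z(T_i)\le P$. So $T_I$ is strongly closed in $\cale$,
and $\cale_I$ is full. For $Q\le T_I$ we have $\Aut_T(Q)=\Aut_{T_I}(Q)$, so
if $Q$ is fully automized and receptive in $\cale$, then it is so in
$\cale_I$. Thus $\cale_I$ is saturated. Fullness gives the invariance and
Frattini conditions. The extension condition follows from (b), since
$C_T(T_I)=Z(T_I)T_{I'}$.
\end{proof}

We work under the same assumptions as in \cite[Hypotheses 3.3]{O}.

\begin{Hyp} \label{h:E}
In the above situation, assume that
\begin{enumi}
\item $\cale\nsg\calf$;
\item no $T_i$ is contained in $Z=Z(\cale)$; and
\item $\Gamma=\autf(T)$ permutes the subgroups $T_1,\dots,T_k$.
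\end{enumi}
\end{Hyp}

A \emph{component} of $\calf$ is a subnormal subsystem which is
quasisimple; that is, it is simple modulo its center, and its focal
subgroup is its whole (nontrivial) underlying $p$-group.

\begin{Ex} \label{ex:comp}
If $\calf$ has components, then they satisfy Hypotheses \ref{h:E}.
\end{Ex}

\begin{proof}
By \cite[9.8 and 9.9]{A-gfit}, the components $\calc_i$ commute and their
central product $\cale$ is normal in $\calf$. If $T_i\le Z$, then $\calc_i$
has trivial focal subgroup, which is impossible. For $\alpha\in\Gamma$,
Lemma \ref{l:prod}(c) gives
${}^\alpha\calc_i\nsg{}^\alpha\cale=\cale\nsg\calf$. So ${}^\alpha\calc_i$
is again a component.
\end{proof}

Assume Hypotheses \ref{h:E} from now on. The \emph{support} of $P\le S$ is
the set
\[ \supp(P)=\{i\in\kk\mid P\cap T_i\nleq Z\}. \]

\begin{Lem} \label{l:supp}
Let $P\le S$ and $\varphi\in\homf(P,S)$.
\begin{enuma}
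\item For each $i\in\supp(P)$, there is a unique index $\varphi(i)$ such
that $\varphi(P\cap T_i)\le T_{\varphi(i)}$, and it lies in
$\supp(\varphi P)$. If $\varphi|_{P\cap T}=\alpha\varphi_0$ with
$\alpha\in\Gamma$ and $\varphi_0$ in $\cale$, then $\varphi(i)=\alpha(i)$.
For $I\subseteq\supp(P)$, we have $\varphi(I)=I$ if and only if
$\varphi(P\cap T_I)\le T_I$.

\item If $I\subseteq\kk$, $P\le N_S(T_I)$, and $I\nsubseteq\supp(P)$, then
$P^*_\calf\cap T_I\nleq P$.
\end{enuma}
\end{Lem}

\begin{proof}
By the Frattini and invariance conditions, $Z$ is strongly closed in
$\calf$.

\step{(a)} A factorization $\varphi|_{P\cap T}=\alpha\varphi_0$ exists by
the Frattini condition. Each $T_I$ is strongly closed in $\cale$, so
$\varphi(P\cap T_I)\le\alpha(T_I)$. Also, $\varphi(P\cap T_i)\nleq Z$ for
$i\in\supp(P)$. All the claims now follow, since $T_l\cap T_I\le Z$
whenever $l\notin I$ (Lemma \ref{l:prod}(a)).

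\step{(b)} The subgroup $Y=\{t\in T_I\mid[t,T]\le Z\}$ is normalized by
$P$. For $i\in I$, the nontrivial normal subgroup $T_iZ/Z$ of $T/Z$ meets
$Z(T/Z)$ nontrivially, so $Y\cap T_i\nleq Z$. Hence $Y\nleq P$, and there
is $u\in N_Y(P)\sminus P$. Then $c_u$ acts trivially on the factors of the
$\autf(P)$-invariant series $1\le P\cap Z\le P\cap T\le P$. So
$u\in P^*_\calf$ by Proposition \ref{p:facts}(d).
\end{proof}

\begin{Not} \label{n:E}
Let $X(P)$ be the set of finite sequences $x=(J_1,\dots,J_m)$ of nonempty
subsets of $\supp(P)$, with morphisms acting as in Lemma \ref{l:supp}(a).
For $\varnothing\ne J\subseteq\kk$, set
\[ \caln_J=\calf_{(J)}\qquad\text{and}\qquad
\calw_J=\calf_{(\{j\})_{j\in J}}. \]
\end{Not}

The uniqueness in Lemma \ref{l:supp}(a) makes $X$ a functor, and it
satisfies Hypotheses \ref{h:X}. Indeed, (i) holds because $\supp(T)=\kk$
and $T_i\nsg T$, while (ii) and (iii) follow from parts (a) and (b) of the
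lemma. Also, $S_x=\bigcap_aN_S(T_{J_a})$, and a morphism $\varphi$ defined
on $P\in\calh_x$ fixes $x$ exactly when $\varphi(P\cap T_{J_a})\le T_{J_a}$
for all $a$. So $\caln_J$ and $\calw_J$ are the subsystems defined in
\cite[Notation 3.9]{O}.

\begin{Prop} \label{p:norm}
Let $x=(J_1,\dots,J_m)\in X(S)$.
\begin{enuma}
\item If $x$ is a Sylow point, then $\cale_{J_a}\nsg\calf_x$ for each $a$.
\item If $\cald\le\calf$ is a saturated subsystem over $D$, and each
$T_{J_a}$ is a strongly closed subgroup of $D$ in $\cald$, then
$\cald\le\calf_x$.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a)} Set $I=J_a$. An $\cale_i$-centric subgroup is not contained in
$Z$, since $Z\le Z(T)$ and $T_i\nleq Z$. So the domain of an elementary
automorphism has support $\kk$. These automorphisms fix every index, and
hence $\cale_I\le\cale\le\calf_x$.

Let $\theta$ be a generator of $\calf_x$, defined on $P\in\calh_x$, and
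write $\theta|_{P\cap T}=\alpha\theta_0$ with $\alpha\in\Gamma$ and
$\theta_0$ in $\cale$. Then $\alpha x=\theta x=x$. So $\alpha$ lies in
$\calf_x$ and normalizes $T_I$, and hence it normalizes the full
subcategory $\cale_I$ of $\cale$. Also, $\theta_0|_{P\cap T_I}$ lies in
$\cale_I$. By Lemma \ref{l:normal}, only the extension condition is left.

Set $C=C_{S_x}(T_I)$ and $Q=TC_S(T)\nsg S$. The group
$\Aut_{\cale_I}(T_I)$ is generated by $\Inn(T_I)$ and its $p'$-elements.
Inner automorphisms extend trivially over $C$, so we need only extend a
$p'$-element $\alpha$. First extend it to $\widehat\alpha\in\Aut_\cale(T)$,
trivial on $T_{I'}$. Then extend this to $\beta\in\autf(Q)$ with
$[\beta,C_S(T)]\le Z(T)$, using $\cale\nsg\calf$.

Each $u\in C$ centralizes $T_I$ and normalizes $T_{I'}$, so $c_u$ commutes
with $\widehat\alpha$ on $T$. Therefore $\beta c_u\beta^{-1}c_u^{-1}$ is
trivial on $T$, and it is trivial on $Q/T$ because $\beta$ is. The elements
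of $\autf(Q)$ with these two properties form a normal $p$-subgroup, which
lies in $\Aut_S(Q)$ since $Q$ is fully automized. Thus $C\le N_\beta$. As
$Q$ is receptive, $\beta$ extends in $\calf$ to a morphism $\gamma$ defined
on $QC=TC$. This morphism fixes $x$, so it lies in $\calf_x$, and it
normalizes $T_I$ and hence $C$.

Now $\gamma$ acts trivially on each factor of the normal series
\[ Z(T_I)\le Z(T)\le C_S(T)\le C. \]
For the first factor, this is because $Z(T)=Z(T_I)Z(T_{I'})$. For the
second, it is the choice of $\beta$. For the third, $\gamma(u)$ acts on $T$
as $\widehat\alpha c_u\widehat\alpha^{-1}=c_u$ when $u\in C$. So $\gamma$
acts on $C/Z(T_I)$ with $p$-power order. Choose a large power $q$ of $p$
with $\alpha^q=\alpha$. Then $\gamma^q|_{T_IC}$ extends $\alpha$, and
$[\gamma^q,C]\le Z(T_I)$.

\step{(b)} Each $T_{J_a}$ is normal in $D$, so $D\le S_x$. Let $P$ be
centric and radical in $\cald$. By \eqref{e:star} and Lemma
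\ref{l:supp}(b), $\supp(P)$ contains every $J_a$, and so $P\in\calh_x$. By
strong closure, $\Aut_\cald(P)$ fixes $x$. Hence $\cald\le\calf_x$ by
Alperin's theorem.
\end{proof}

We can now prove \cite[Theorem 3.11]{O}. Together with Example
\ref{ex:comp}, it gives Theorem \ref{ThA}.

\begin{Thm} \label{t:NJ}
Assume Hypotheses \ref{h:E}, and let $\varnothing\ne J\subseteq\kk$ be such
that $T_J$ is fully normalized in $\calf$. Then $\caln_J$ and $\calw_J$ are
saturated, and $\calw_J\nsg\caln_J$. Moreover:
\begin{enuma}
\item $\caln_J$ is the largest saturated subsystem of $\calf$ in which
$\cale_J$ is normal. For $P,Q\le N_S(T_J)$ whose supports contain $J$,
\[ \Hom_{\caln_J}(P,Q)=
\{\varphi\in\homf(P,Q)\mid\varphi(P\cap T_J)\le T_J\}. \]
\item $\calw_J$ is the largest saturated subsystem of $\calf$ in which all
$\cale_j$ for $j\in J$ are normal. For $P,Q\le\bigcap_{j\in J}N_S(T_j)$
whose supports contain $J$,
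\[ \Hom_{\calw_J}(P,Q)=\{\varphi\in\homf(P,Q)\mid
\varphi(P\cap T_j)\le T_j\text{ for all }j\in J\}. \]
\end{enuma}
\end{Thm}

\begin{proof}
Set $z=(J)$ and $x=(\{j\})_{j\in J}$. Since $\Aut_S(T)\in\sylp{\Gamma}$,
Sylow's theorem gives $\alpha\in\Gamma$ such that $\alpha z$ is a Sylow
point. As $T_J$ is fully normalized,
\[ |S_z|=|N_S(T_J)|\ge|N_S(\alpha(T_J))|=|S_{\alpha z}|. \]
Both stabilizers contain $C_S(T)$, and $|\Gamma_z|=|\Gamma_{\alpha z}|$. So
$z$ is a Sylow point too.

The group $\Gamma_x$ is the kernel of the action of $\Gamma_z$ on $J$. Each
of $x$ and $z$ lies in $X(P)$ exactly when $J\subseteq\supp(P)$. By Theorem
\ref{t:stab}, $\calw_J=\calf_x$ and $\caln_J=\calf_z$ are saturated,
$\calw_J\nsg\caln_J$, and $x$ is a Sylow point. The statements about
normality and maximality are Proposition \ref{p:norm}, and the two formulas
are Lemma \ref{l:stab}(a).
\end{proof}

\begin{Rmk}
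For any Sylow point $x=(J_1,\dots,J_m)$, Theorem \ref{t:stab} and
Proposition \ref{p:norm} show that $\calf_x$ is the largest saturated
subsystem in which all of the $\cale_{J_a}$ are normal. A generalization of
this kind is mentioned without proof at the end of \cite{O}. Also, by
\eqref{e:star} and Lemma \ref{l:supp}(b) with $I=\kk$, every centric radical
subgroup of $\calf_x$ has support $\kk$. So $\calf_x$ is already generated
by its morphisms between such subgroups, as shown in \cite{O} for $\caln_J$
and $\calw_J$.
\end{Rmk}

\end{document}
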